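\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage[textwidth=16.0cm,textheight=22cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Strict density inequalities: a short proof]{A short proof of the strict density inequalities in weighted Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero that sampling and interpolating sets for Fock spaces with a plurisubharmonic weight never have the critical density. The proof covers all dimensions and all exponents $1\le p\le\infty$, and it bounds the distance to the critical density in terms of the stability constants.

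Strictness is obtained by multiplying a dual function by a linear factor. The rest of the argument is an elementary use of the off-diagonal decay of the reproducing kernel. It requires no deformations, weak limits or Wiener-type lemmas.
\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $\phi:\Cn\to\mathbb{R}$ is a plurisubharmonic weight such that, as currents,
\begin{equation}\label{eq:weight}
m\, i\partial\bar\partial|z|^2\le i\partial\bar\partial\phi\le M\, i\partial\bar\partial|z|^2
\end{equation}
with constants $0<m\le M$. For $p\in[1,\infty]$, the Fock space $A^p_\phi$ consists of the entire functions $F$ for which $Fe^{-\phi}$ lies in $L^p=L^p(\Cn,dv)$, where $dv$ is Lebesgue measure. We absorb the weight into the functions and work with
\[
V^p:=\{Fe^{-\phi}:F\in A^p_\phi\}\subseteq L^p .
\]
If $K_\phi$ is the reproducing kernel of $A^2_\phi$, then that of $V^2$ is
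\[
k(z,w):=K_\phi(z,w)e^{-\phi(z)-\phi(w)} .
\]

A set $\Lambda\subseteq\Cn$ is \emph{sampling} for $A^p_\phi$ if, for some constant $C_\Lambda$,
\[
C_\Lambda^{-1}\norm{f}_p\le\norm{f}_{\ell^p(\Lambda)}\le C_\Lambda\norm{f}_p,\qquad f\in V^p .
\]
It is \emph{interpolating} for $A^p_\phi$ if each $c\in\ell^p(\Lambda)$ is the restriction of some $f\in V^p$. The open mapping theorem, applied on $\{f\in V^p: f|_\Lambda\in\ell^p(\Lambda)\}$ with the graph norm, then allows us to take $\norm{f}_p\le C_\Lambda\norm{c}_{\ell^p(\Lambda)}$. In both cases we call $C_\Lambda$ the \emph{stability constant}. The size of $\Lambda$ is compared with the measure $d\nu(z):=k(z,z)\,dv(z)$ by means of the \emph{weighted Beurling densities}
\[
D^-_\phi(\Lambda):=\liminf_{r\to\infty}\inf_{z\in\Cn}\frac{\#(\Lambda\cap B_r(z))}{\nu(B_r(z))},
\qquad
D^+_\phi(\Lambda):=\limsup_{r\to\infty}\sup_{z\in\Cn}\frac{\#(\Lambda\cap B_r(z))}{\nu(B_r(z))}.
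\]

For $n=1$, density conditions describe sampling and interpolation completely \cite{seip92,BO95,OS98}. In several variables, Lindholm \cite{Li01} found the necessary conditions $D^-_\phi\ge1$ and $D^+_\phi\le1$ for $2$-homogeneous weights, and asked whether equality can occur. For general weights, these non-strict conditions are an instance of the density theory in \cite{FGHKR}. The answer to Lindholm's question is the main theorem of Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero \cite[Theorem 1.2]{GHOR}. Our purpose is to give a simple proof of it, in the following quantitative form.

\begin{theorem}\label{th_main}
Assume that $\phi$ satisfies \eqref{eq:weight}, and let $1\le p\le\infty$.
\begin{itemize}
\item[(a)] Every sampling set $\Lambda$ for $A^p_\phi$ satisfies $D^-_\phi(\Lambda)\ge1+\delta$.
\item[(b)] Every interpolating set $\Lambda$ for $A^p_\phi$ satisfies $D^+_\phi(\Lambda)\le1-\delta$.
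\end{itemize}
Here $\delta>0$ depends only on $n,m,M,p$ and the stability constant of $\Lambda$.
\end{theorem}

\begin{cor}
No set is both sampling and interpolating for $A^p_\phi$. In particular, normalized reproducing kernels never form a Riesz basis of $A^2_\phi$.
\end{cor}

The argument in \cite{GHOR} aims to show that sampling and interpolation survive a small dilation of $\Lambda$, and then invokes the non-strict conditions. To this end it solves a $\partial\bar\partial$-equation to build translation operators, proves a compactness theorem for translated weights and their kernels, studies weak limits of sets, and changes the exponent $p$ with a Wiener-type lemma for localized frames. Deformations also underlie the strict inequalities for Gabor frames \cite{AFK14,GOR15} and their recent extension to nilpotent Lie groups \cite{EvV}.

Here both $\Lambda$ and $\phi$ stay fixed, and the non-strict conditions are not assumed. Besides the standard properties of Fock spaces recalled in Proposition~\ref{prop_facts}, the proof has three ingredients.

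(i) \emph{Localization.} Multiplication by $e^{-\varepsilon|z-a|}$ almost commutes with the Bergman projection. Hence sampling and interpolation, for any one exponent $p$, imply pointwise estimates with exponential decay. This is the commutator idea of Sj\"ostrand \cite{Sj95}, used with exponential weights as in the work of Jaffard \cite{Ja90}; see also \cite{ABK08}.

(ii) \emph{Counting.} The mass that a system of kernels and its dual system put on a ball is computed, up to a boundary term, by exchanging a sum and an integral. This is a known way to prove non-strict density theorems; see \cite{BCHL06,NO12,FGHKR,MR17,BvV}.

(iii) \emph{A linear factor.} Let $f$ be a dual function attached to $\lambda\in\Lambda$. Multiplying $f$ by $z_1-\lambda_1$ erases its value at $\lambda$, but leaves a function of definite size near $\lambda$. For a sampling set, this forces $f$ to have substantial values at the other points of $\Lambda$. For an interpolating set, it produces near every $\lambda$ a function that vanishes on all of $\Lambda$. In both cases \emph{each point} of $\Lambda$ contributes a fixed defect to the count in (ii).

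Linear factors are a classical tool in one variable, where one can also divide by them \cite{seip92,OS98}. Multiplication by a coordinate is also at the heart of Battle's proof of the Balian--Low theorem \cite{Ba88}, and of the proof by Gr\"ochenig and Malinnikova that the Gaussian Fock space in $\Cn$ has no Riesz basis of kernels \cite{GM13}. What appears to be new is the observation in (iii) that multiplication alone yields a uniform defect at every point, and therefore a gap in the density.

Section~\ref{sec_prelim} recalls the facts that we quote, and Section~\ref{sec_tools} presents the tools. Theorem~\ref{th_main} is proved in Section~\ref{sec_main}, except for the localization estimates, which are derived in Section~\ref{sec_loc}. We do not reprove the two further theorems in the introduction of \cite{GHOR}, on sets of nearly critical density and on Lipschitz deformations. The latter, as stated there, needs an additional hypothesis; see Remark~\ref{rem_dil}.

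\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
We write $X\lesssim Y$, or $X=O(Y)$, if $|X|\le CY$ with a constant $C$ that depends only on $n,m,M,p$ and $C_\Lambda$. The positive numbers $\varepsilon,\eta,\rho,\delta$ chosen below depend only on the same data. The first coordinate of $z\in\Cn$ is $z_1$. We set $k_w(z):=k(z,w)$, so that $f(w)=\ip{f}{k_w}$ for $f\in V^2$.

We call $\Lambda$ \emph{relatively separated} if $\#(\Lambda\cap B_1(z))\lesssim1$ for all $z\in\Cn$. In that case
\begin{equation}\label{eq_sum}
\sup_{z\in\Cn}\sum_{\lambda\in\Lambda}e^{-\beta|z-\lambda|}\lesssim 1
\end{equation}
for each $\beta>0$, with a constant that also depends on $\beta$.

\subsection{The reproducing kernel}
The following facts are standard; see \cite{De98,Li01,SV12}, or the summary in \cite[Theorem 2.1]{Is15}.

\begin{prop}\label{prop_facts}
There are $c,C,\alpha>0$, depending only on $n,m,M$, such that for all $z,w\in\Cn$,
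\begin{gather}
k(z,z)\ge c,\qquad |k(z,w)|\le Ce^{-\alpha|z-w|},\label{eq_kernel}\\
\big||f(z)|-|f(w)|\big|\le C|z-w|\,\norm{f}_\infty,\qquad f\in V^\infty.\label{eq_lip}
\end{gather}
Moreover, for $1\le q\le\infty$, the Bergman projection
\[
Ph(z):=\int_{\Cn}k(z,w)h(w)\,dv(w)
\]
maps $L^q$ into $V^q$, and $Pf=f$ for $f\in V^q$.
\end{prop}

\begin{rem}\rm
These facts are usually stated for weights of class $C^2$, and the general case follows by mollification. Indeed, the convolution $\phi_t$ of $\phi$ with a radial mollifier supported in $B_t(0)$ satisfies \eqref{eq:weight} with the same constants. Since $\phi$ and $M|z|^2-\phi$ are subharmonic, $0\le\phi_t-\phi\le Mt^2$. Thus $A^q_{\phi_t}=A^q_\phi$ and $K_{\phi_t}\to K_\phi$ pointwise as $t\to0$. The estimates pass to the limit, and so does the reproducing formula, by dominated convergence.
\end{rem}

By \eqref{eq_kernel}, $\nu(B_r(z))$ is comparable to $r^{2n}$. Put $\Theta(z):=e^{-\alpha|z|/4}$. Each $f\in V^q$ satisfies $|f|=|Pf|\lesssim\Theta*|f|$, so that $\norm{f}_\infty\lesssim\norm{f}_q$ by H\"older's inequality. If $\Lambda$ is relatively separated, then \eqref{eq_sum} and Schur's test give
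\begin{equation}\label{eq_schur}
\norm{\Theta*h}_q+\norm{\Theta*h}_{\ell^q(\Lambda)}\lesssim\norm{h}_q,\qquad h\in L^q,\quad 1\le q\le\infty .
\end{equation}
In particular, $\norm{f}_{\ell^q(\Lambda)}\lesssim\norm{f}_q$ for $f\in V^q$.

\section{Some tools}\label{sec_tools}

\subsection{Separation}
We begin with a familiar reduction.

\begin{lemma}\label{lem_sep}
{\rm (a)} A sampling set for $A^p_\phi$ has a relatively separated subset that is sampling for $A^p_\phi$, with stability constant $O(1)$.

{\rm (b)} Distinct points $\lambda,\mu$ of an interpolating set for $A^p_\phi$ satisfy $|\lambda-\mu|\gtrsim1$.
\end{lemma}

\begin{proof}
(a) Let $p<\infty$. By \eqref{eq_kernel} and \eqref{eq_lip}, $|k_z|\ge c/2$ on a ball of fixed radius around $z$, and $\norm{k_z}_p\lesssim1$. The upper sampling inequality for $k_z$ bounds the number of points of $\Lambda$ in that ball. So $\Lambda$ itself is relatively separated.

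If $p=\infty$, let $\Lambda'\subseteq\Lambda$ be a maximal subset with mutual distances at least $\eta$. By \eqref{eq_lip},
\[
\norm{f}_\infty\le C_\Lambda\norm{f}_{\ell^\infty(\Lambda')}+C_\Lambda C\eta\norm{f}_\infty,\qquad f\in V^\infty,
\]
and it suffices to take $\eta=(2C_\Lambda C)^{-1}$.

(b) Apply \eqref{eq_lip} to a function $f\in V^p$ with $f(\lambda)=1$, $f(\mu)=0$ and $\norm{f}_\infty\lesssim\norm{f}_p\le C_\Lambda$.
\end{proof}

\subsection{Counting points}
\begin{lemma}\label{lem_count}
Let $\Lambda$ be relatively separated, let $g_\lambda\in V^2$ satisfy $\norm{g_\lambda}_2\lesssim1$ for $\lambda\in\Lambda$, and set
\[
\sigma(z):=\sum_{\lambda\in\Lambda}k(\lambda,z)g_\lambda(z).
\]
Then, for every ball $B$ of radius $r\ge1$,
\[
\int_B\sigma\,dv=\sum_{\lambda\in\Lambda\cap B}g_\lambda(\lambda)+O(r^{2n-1}).
\]
\end{lemma}

\begin{proof}
The function $\sigma_\lambda(z):=k(\lambda,z)g_\lambda(z)$ has integral $g_\lambda(\lambda)$, and $|\sigma_\lambda(z)|\lesssim e^{-\alpha|z-\lambda|}$. Hence
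\[
\int_B\sigma\,dv-\sum_{\lambda\in\Lambda\cap B}g_\lambda(\lambda)
=\sum_{\lambda\in\Lambda\setminus B}\int_B\sigma_\lambda\,dv-\sum_{\lambda\in\Lambda\cap B}\int_{\Cn\setminus B}\sigma_\lambda\,dv .
\]
In each term on the right, $\lambda$ and the variable $z$ lie on opposite sides of $\partial B$, so $|z-\lambda|\ge d(z):=\operatorname{dist}(z,\partial B)$. By \eqref{eq_sum}, the right-hand side is at most a constant times
\[
\int_{\Cn}e^{-\alpha d(z)/2}\sum_{\lambda\in\Lambda}e^{-\alpha|z-\lambda|/2}\,dv(z)
\lesssim\int_0^\infty e^{-\alpha|t-r|/2}\,t^{2n-1}\,dt\lesssim r^{2n-1}.\qedhere
\]
\end{proof}

\subsection{Localized sampling and interpolation}
The next result removes the exponent $p$ from the problem. It is proved in Section~\ref{sec_loc}.

\begin{prop}\label{prop_loc}
Let $\Lambda$ be relatively separated and $1\le p\le\infty$.

{\rm (a)} If $\Lambda$ is sampling for $A^p_\phi$, then there is $\varepsilon>0$ such that
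\begin{equation}\label{eq_locsamp}
|f(z)|\lesssim\sum_{\mu\in\Lambda}e^{-\varepsilon|z-\mu|}|f(\mu)|,\qquad f\in V^\infty,\quad z\in\Cn .
\end{equation}

{\rm (b)} If $\Lambda$ is interpolating for $A^p_\phi$, then there are $\varepsilon>0$ and functions $f_\lambda\in V^\infty$ such that
\begin{equation}\label{eq_locint}
f_\lambda(\mu)=\delta_{\lambda,\mu},\qquad|f_\lambda(z)|\lesssim e^{-\varepsilon|z-\lambda|},\qquad\lambda,\mu\in\Lambda,\quad z\in\Cn .
\end{equation}
\end{prop}

\section{Proof of Theorem \ref{th_main}}\label{sec_main}

\subsection{Sampling sets}
Passing to a subset cannot increase $D^-_\phi$. By Lemma~\ref{lem_sep}, we may therefore assume that $\Lambda$ is relatively separated, so that \eqref{eq_locsamp} holds.

{\em Step 1 (The dual frame).} By \eqref{eq_locsamp}, \eqref{eq_sum} and the Cauchy--Schwarz inequality, every $f\in V^2$ satisfies $|f(z)|^2\lesssim\sum_\mu e^{-\varepsilon|z-\mu|}|f(\mu)|^2$. Integration gives $\norm{f}_2\lesssim\norm{f}_{\ell^2(\Lambda)}$, and the reverse inequality follows from \eqref{eq_schur}. Thus the frame operator $Sf:=\sum_\lambda f(\lambda)k_\lambda$ is positive and invertible on $V^2$, with $\norm{S^{-1}}\lesssim1$.

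Let $g_\lambda:=S^{-1}k_\lambda$. Then $\norm{g_\lambda}_2\lesssim1$, and $f=\sum_\lambda f(\lambda)g_\lambda$ for all $f\in V^2$. Taking $f=k_z$ and evaluating at $z$, we get
\begin{equation}\label{eq_trace}
k(z,z)=\sum_{\lambda\in\Lambda}k(\lambda,z)g_\lambda(z).
\end{equation}
In addition, $q_\lambda:=g_\lambda(\lambda)=\ip{g_\lambda}{Sg_\lambda}=\sum_\mu|g_\lambda(\mu)|^2$. So $q_\lambda\ge0$ and
\begin{equation}\label{eq_q}
\sum_{\mu\ne\lambda}|g_\lambda(\mu)|^2=q_\lambda-q_\lambda^2\le1-q_\lambda .
\end{equation}

{\em Step 2 (The linear factor).} We claim that
\begin{equation}\label{eq_linear}
|z_1-\lambda_1|^2|f(z)|^2\lesssim\sum_{\mu\ne\lambda}|f(\mu)|^2,\qquad f\in V^2,\quad\lambda\in\Lambda,\quad|z-\lambda|\le1 .
\end{equation}
Both sides are continuous in $f\in V^2$, so we may assume that $f$ is a finite linear combination of reproducing kernels. Then $f$ decays exponentially, and $w\mapsto(w_1-\lambda_1)f(w)$ belongs to $V^\infty$. Applying \eqref{eq_locsamp} to this function, we obtain for $|z-\lambda|\le1$
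\[
|z_1-\lambda_1||f(z)|\lesssim\sum_{\mu\ne\lambda}e^{-\varepsilon|z-\mu|}|\mu_1-\lambda_1||f(\mu)|
\lesssim\sum_{\mu\ne\lambda}e^{-\varepsilon|z-\mu|/2}|f(\mu)| .
\]
The Cauchy--Schwarz inequality and \eqref{eq_sum} yield \eqref{eq_linear}.

Since $\norm{g_\lambda}_\infty\lesssim1$, \eqref{eq_lip} provides $\rho\in(0,1]$, independent of $\lambda$, such that $|g_\lambda(z)|\ge q_\lambda-1/4$ at the point $z=\lambda+(\rho,0,\dots,0)$. If $q_\lambda\ge1/2$, then \eqref{eq_linear} with $f=g_\lambda$, together with \eqref{eq_q}, gives $\rho^2/16\lesssim1-q_\lambda$. Consequently there is $\delta\in(0,1/2]$ such that
\begin{equation}\label{eq_gap}
q_\lambda\le1-\delta\qquad\text{for all }\lambda\in\Lambda .
\end{equation}

{\em Step 3 (Counting).} By \eqref{eq_trace}, Lemma~\ref{lem_count} and \eqref{eq_gap}, every ball $B$ of radius $r\ge1$ satisfies
\[
\nu(B)=\sum_{\lambda\in\Lambda\cap B}q_\lambda+O(r^{2n-1})\le(1-\delta)\,\#(\Lambda\cap B)+O(r^{2n-1}).
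\]
As $\nu(B)\gtrsim r^{2n}$, it follows that $D^-_\phi(\Lambda)\ge(1-\delta)^{-1}\ge1+\delta$. \qed

\subsection{Interpolating sets}
By Lemma~\ref{lem_sep}, $\Lambda$ is relatively separated. Let $f_\lambda$ be the functions in \eqref{eq_locint}.

{\em Step 1 (The dual system).} Let $N:=\{u\in V^2:u|_\Lambda=0\}$, and let $\Pi$ be the orthogonal projection of $V^2$ onto $N^\perp$. Then $\Pi f$ is the only element of $N^\perp$ that agrees with $f$ on $\Lambda$. In particular, the functions $g_\lambda:=\Pi f_\lambda$ satisfy $g_\lambda(\mu)=\delta_{\lambda,\mu}$ and $\norm{g_\lambda}_2\lesssim1$.

The series $\sum_\lambda k(\lambda,z)g_\lambda$ converges absolutely in $N^\perp$ and agrees with $k_z$ on $\Lambda$, so its sum is $\Pi k_z$. The function $\sigma$ of Lemma~\ref{lem_count} is therefore $\sigma(z)=\ip{\Pi k_z}{k_z}$, and
\begin{equation}\label{eq_defect}
k(z,z)-\sigma(z)=\norm{k_z-\Pi k_z}_2^2\ge\frac{|u(z)|^2}{\norm{u}_2^2},\qquad u\in N\setminus\{0\},
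\end{equation}
because $u(z)=\ip{u}{k_z-\Pi k_z}$ for $u\in N$.

{\em Step 2 (The linear factor).} By \eqref{eq_locint}, the function
\[
u_\lambda(z):=(z_1-\lambda_1)f_\lambda(z)
\]
belongs to $N$, and $\norm{u_\lambda}_2\lesssim1$. By Lemma~\ref{lem_sep} and \eqref{eq_lip}, there is $\rho\in(0,1]$ such that the balls $B_\rho(\lambda)$ are pairwise disjoint and $|f_\lambda|\ge1/2$ on $B_\rho(\lambda)$. Using $u=u_\lambda$ in \eqref{eq_defect}, we find $\eta>0$ such that, for all $\lambda\in\Lambda$,
\begin{equation}\label{eq_gap2}
\int_{B_\rho(\lambda)}\big(k(z,z)-\sigma(z)\big)\,dv(z)\ge\frac{1}{4\norm{u_\lambda}_2^2}\int_{B_\rho(0)}|z_1|^2\,dv(z)\ge\eta .
\end{equation}

{\em Step 3 (Counting).} Let $B$ be a ball of radius $r\ge1$. All but $O(r^{2n-1})$ of the points $\lambda\in\Lambda\cap B$ satisfy $B_\rho(\lambda)\subseteq B$. Since $k(z,z)-\sigma(z)\ge0$ everywhere, \eqref{eq_gap2} and Lemma~\ref{lem_count} give
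\[
\nu(B)\ge\int_B\sigma\,dv+\eta\,\#(\Lambda\cap B)-O(r^{2n-1})\ge(1+\eta)\,\#(\Lambda\cap B)-O(r^{2n-1}).
\]
Hence $D^+_\phi(\Lambda)\le(1+\eta)^{-1}$, which is the assertion with $\delta=\eta/(1+\eta)$. \qed

\section{Localization}\label{sec_loc}

It remains to prove Proposition~\ref{prop_loc}. In this section the implicit constants do not depend on the parameters $\varepsilon$ and $a$.

\subsection{A commutator estimate}
For $a\in\Cn$ and $0<\varepsilon\le\alpha/2$, let
\[
\omega(z):=e^{-\varepsilon|z-a|},\qquad Ef:=P(\omega f)-\omega f .
\]

\begin{lemma}\label{lem_comm}
Every $f\in V^\infty$ satisfies the pointwise bounds
\[
|Ef|\lesssim\varepsilon\,\Theta*|\omega f|\qquad\text{and}\qquad|Ef|\lesssim\varepsilon\,\omega\cdot(\Theta*|f|).
\]
\end{lemma}

\begin{proof}
Since $Pf=f$,
\[
Ef(z)=\int_{\Cn}k(z,w)\big(\omega(w)-\omega(z)\big)f(w)\,dv(w).
\]
We have $|\omega(w)-\omega(z)|\le(e^{\varepsilon|z-w|}-1)\min\{\omega(z),\omega(w)\}$, and $e^{\varepsilon t}-1\le\varepsilon te^{\alpha t/2}$ for $t\ge0$. So \eqref{eq_kernel} gives
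\[
|k(z,w)|\,|\omega(w)-\omega(z)|\lesssim\varepsilon\,\Theta(z-w)\min\{\omega(z),\omega(w)\},
\]
and both bounds follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop_loc}}\mbox{}

{\em Part (a).} Let $f\in V^\infty$. Then $\omega f\in L^p$, so the sampling inequality applies to $P(\omega f)=\omega f+Ef\in V^p$. By the first bound of Lemma~\ref{lem_comm} and \eqref{eq_schur},
\[
\norm{\omega f}_p\le C_\Lambda\norm{\omega f+Ef}_{\ell^p(\Lambda)}+\norm{Ef}_p
\le C_\Lambda\norm{\omega f}_{\ell^p(\Lambda)}+O(\varepsilon)\norm{\omega f}_p .
\]
Fix $\varepsilon$, independently of $a$ and $f$, so small that the last term can be absorbed on the left. Since $|k(a,w)|\lesssim\Theta(a-w)\omega(w)$, the reproducing formula and H\"older's inequality now give
\[
|f(a)|\lesssim\norm{\omega f}_p\lesssim\norm{\omega f}_{\ell^p(\Lambda)}\le\sum_{\mu\in\Lambda}e^{-\varepsilon|a-\mu|}|f(\mu)| .
\]

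{\em Part (b).} Take $a=\lambda\in\Lambda$ and define $Qh:=(\omega^{-1}Eh)|_\Lambda$ for $h\in V^p$. By the second bound of Lemma~\ref{lem_comm} and \eqref{eq_schur}, we can fix $\varepsilon$, independently of $\lambda$, such that
\[
C_\Lambda\norm{Qh}_{\ell^p(\Lambda)}\le\tfrac12\norm{h}_p,\qquad h\in V^p .
\]
Let $e_\lambda:=(\delta_{\lambda,\mu})_{\mu\in\Lambda}$. As $\Lambda$ is interpolating, we may choose successively $h_0,h_1,\ldots\in V^p$ with
\[
h_0|_\Lambda=e_\lambda,\qquad h_{j+1}|_\Lambda=-Qh_j,\qquad\norm{h_j}_p\le2^{-j}C_\Lambda .
\]
Their sum $h\in V^p$ satisfies $h|_\Lambda+Qh=e_\lambda$ and $\norm{h}_\infty\lesssim1$. Set
\[
f_\lambda:=P(\omega h)=\omega\cdot(h+\omega^{-1}Eh)\in V^\infty .
\]
Then $f_\lambda|_\Lambda=\omega e_\lambda=e_\lambda$, and $|f_\lambda|\lesssim\omega$ by the second bound of Lemma~\ref{lem_comm}. This is \eqref{eq_locint}, and the proof of Theorem~\ref{th_main} is complete. \qed

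\begin{rem}\label{rem_dil}\rm
Avoiding dilations is more than a convenience: for a general weight, an arbitrarily small dilation can destroy a sampling set. Let $n=1$ and $\Delta=\partial_x^2+\partial_y^2$. By \cite{BO95,OS98}, a set $\Lambda$ with mutual distances bounded below is sampling for $A^2_\phi$ if and only if
\[
\widetilde D^-(\Lambda):=\liminf_{r\to\infty}\inf_{z\in\mathbb{C}}\frac{\#(\Lambda\cap B_r(z))}{\int_{B_r(z)}\Delta\phi\,dv}>\frac1{2\pi}.
\]
Let $I_j:=[4^j,4^j+j]$ for $j\ge1$. Choose a smooth $u:\mathbb{R}\to\mathbb{R}$ with $1\le u''\le4$, such that $u''=4$ on each $I_j$ and $u''=1$ at distance at least $1$ from $\bigcup_jI_j$. Put
\[
\phi(x+iy):=u(x),\qquad\Lambda:=\{x+iy:u'(x)\in\pi\mathbb{Z},\ y\in\mathbb{Z}\}.
\]
Counting along horizontal lines gives $\#(\Lambda\cap B_r(z))=\pi^{-1}\int_{B_r(z)}\Delta\phi\,dv+O(r)$. So $\widetilde D^-(\Lambda)=1/\pi$, and $\Lambda$ is sampling.

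Now let $1<t\le2$. For large $j$ we have $u''=1$ on $t^{-1}I_j$. On the strip $I_j+i\mathbb{R}$, where $\Delta\phi=4$, the set $t\Lambda$ thus coincides with a translate of the lattice $t\pi\mathbb{Z}+it\mathbb{Z}$. These strips contain arbitrarily large discs, so $\widetilde D^-(t\Lambda)\le1/(4\pi t^2)$ and $t\Lambda$ is not sampling. The sets $(1+1/j)\Lambda$ form a Lipschitz deformation of $\Lambda$ in the sense of \cite{GHOR}. Hence \cite[Theorem 1.4(a)]{GHOR}, as formulated in the arXiv version, does not hold for every weight satisfying \eqref{eq:weight}. The proof above does not depend on that statement.
\end{rem}

\end{document}
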